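\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Sharp Bounds for Almost Empty Monochromatic Polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $r\geq3$ and $c\geq2$, let $\lambda_r^\star(c)$ be the least $s$ such that every sufficiently large $c$-colored planar point set in general position spans a monochromatic simple $r$-gon with at most $s$ interior points. Bhattacharya, Das, Islam, Mohapatra, and Sen showed that $\lambda_r^\star(2)\leq\lfloor\frac{r-2}{2}\rfloor$ and raised the possibility that $\lambda_r^\star(2)=0$ for all $r$. We rule this out by constructing arbitrarily large $2$-colored sets in which every empty monochromatic polygon, convex or not, has a bounded number of vertices. Consequently, $\lambda_r^\star(2)=\Theta(r)$. We also prove that
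$$\lambda_r^\star(c)\leq\left\lfloor\frac{(r-2)(c-1)}{2}\right\rfloor$$
for all $r$ and $c$, with equality whenever $c$ is odd. The construction interleaves small nearly collinear clusters recursively, and the upper bound rests on a local limit along the convex hull.
\end{abstract}

\section{Introduction}

By the Erd\H{o}s--Szekeres theorem \cite{ES}, every sufficiently large planar point set in general position (no three points on a line) spans a convex $r$-gon. A convex $r$-gon with no point of the set in its interior is an \emph{$r$-hole}. Large sets always have $6$-holes \cite{Gerken,Nicolas}, whereas Horton \cite{Horton} found arbitrarily large sets without $7$-holes.

Devillers et al.\ \cite{DHKS} introduced colored versions of these problems. They showed that three colors suffice to avoid monochromatic $3$-holes, and that two colors suffice to avoid monochromatic $5$-holes. Much less is known for two colors once convexity is dropped. Aichholzer et al.\ \cite{AHHHV} proved that large $2$-colored sets span an empty monochromatic quadrilateral (see \cite{garment} for related four-point structures). For no larger number of vertices was it known whether such a polygon must exist; see \cite{Aichholzer,BDIMS}.

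Throughout, polygons are simple and have their vertices in the given set, and a polygon is \emph{empty} if its interior contains no point of the set. Following \cite{BDIMS}, let $\lambda_r^\star(c)$ be the least $s$ such that every sufficiently large $c$-colored set in general position spans a monochromatic $r$-gon with at most $s$ interior points. Triangles were studied in \cite{BBBD,CGSU,many}, and quadrilaterals in \cite{CGSU,LZ}. For general $r$, Bhattacharya et al.\ \cite{BDIMS} proved that
\begin{equation}\label{eq:old2}
\lambda_r^\star(2)\leq\left\lfloor\frac{r-2}{2}\right\rfloor,
\end{equation}
that $\lambda_6^\star(2)\leq1$, and that, for $c\geq3$ and certain constants $\delta_c\in(0,\frac12]$,
\begin{equation}\label{eq:oldc}
(r-2)\left\lfloor\frac{c-1}{2}\right\rfloor\leq\lambda_r^\star(c)\leq(r-2)(c-2)+\lfloor(r-2)\delta_c\rfloor .
\end{equation}
They left open whether $\lambda_r^\star(2)$ is ever positive, and which coefficient of $c$ in \eqref{eq:oldc} is correct. In this paper we answer both questions.

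\subsection{Two Colors}

Every sufficiently large $2$-colored Horton set spans an empty monochromatic $r$-gon \cite[Proposition 1.4]{BDIMS}, which suggested that $\lambda_r^\star(2)$ might always vanish. Our first theorem shows instead that \eqref{eq:old2} is optimal up to a constant factor.

\begin{theorem}\label{thm:two}
There is a constant $r_0$, and there are arbitrarily large $2$-colored planar point sets in general position, in which no empty monochromatic polygon has $r_0$ or more vertices. Moreover, for every $r\geq3$,
$$\lambda_r^\star(2)\geq\left\lfloor\frac{r-2}{2r_0}\right\rfloor .$$
Hence $\lambda_r^\star(2)=\Theta(r)$ as $r\to\infty$.
\end{theorem}

The proof is given in Section~\ref{sec:two} and has two parts.
\begin{itemize}
\item Replacing each point by a tiny, alternately colored zigzag of five points forces empty monochromatic polygons to be monotone. Doing this twice reduces the problem to polygons that are monotone in both coordinates.
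\item We then arrange tiny clusters of nested zigzags along horizontal lines. A monochromatic polygon can neither bend around such a cluster nor run through it with both of its sides. Corresponding points of the clusters on one line form a very flat set, which is built recursively in the same way. We show that a polygon visits boundedly many lines, and boundedly many levels of the recursion.
\end{itemize}
The interleaving of flat sets comes from Horton \cite{Horton}. Replacing points by small, nearly collinear sets is also a familiar device in the study of holes; see, for example, Valtr \cite{Valtr92}.

\subsection{Three or More Colors}

Our second theorem closes the factor of two in \eqref{eq:oldc}.

\begin{theorem}\label{thm:many}
For all $r\geq3$ and $c\geq2$,
$$\lambda_r^\star(c)\leq\left\lfloor\frac{(r-2)(c-1)}{2}\right\rfloor .$$
In particular, $\lambda_r^\star(c)=\frac{(r-2)(c-1)}{2}$ for every $r\geq3$ and every odd $c\geq3$.
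\end{theorem}

The proof is given in Section~\ref{sec:many}. As in \cite{BDIMS}, we count the points inside many disjoint monochromatic $r$-gons. The loss in that count comes from convex hull vertices. We remove it by showing that a set without large holes has only a vanishing proportion of its points on its convex hull.

\begin{remark}
Theorem~\ref{thm:many} and \eqref{eq:oldc} have the following consequences:
\begin{itemize}
\item For three colors, $\lambda_r^\star(3)=r-2$ for every $r$. The bounds in \eqref{eq:oldc} give this only for $r\leq5$.
\item For even $c$, the upper and lower bounds differ by $\lfloor\frac{r-2}{2}\rfloor$, independently of $c$. Thus $\lambda_r^\star(c)/c\to\frac{r-2}{2}$ for each fixed $r$. By Theorem~\ref{thm:two}, an extra term linear in $r$ is necessary when $c=2$.
\end{itemize}
\end{remark}

\section{Proof of Theorem \ref{thm:two}}\label{sec:two}

The two colors are red and blue, and all implied constants in this section are absolute. A polygon is \emph{orthoconvex} if every horizontal and every vertical line meets it in a connected set. Its top, bottom, leftmost, and rightmost vertices are \emph{special}. It is \emph{nearly monochromatic} if all its other vertices have the same color. The theorem follows from two propositions.

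\begin{proposition}\label{prop:reduce}
Let $S$ be a $2$-colored set in general position, with distinct $x$-coordinates and distinct $y$-coordinates. There is a $2$-colored set $S'$ of $25|S|$ points in general position with the following property. If $S'$ spans an empty monochromatic $r$-gon and $r$ exceeds an absolute constant, then $S$ spans an empty, orthoconvex, nearly monochromatic polygon with $\Omega(r)$ vertices.
\end{proposition}

\begin{proposition}\label{prop:base}
There are arbitrarily large sets $S$ as in Proposition~\ref{prop:reduce} in which every empty, orthoconvex, nearly monochromatic polygon has $O(1)$ vertices.
\end{proposition}

Together they give $r_0$ and the required sets. Now triangulate any monochromatic $r$-gon in one of these sets. The dual tree has $r-2$ nodes and maximum degree at most three. Root it at a leaf, and repeatedly remove a minimal rooted subtree with at least $r_0$ nodes. Each such subtree has fewer than $2r_0$ nodes, so we obtain at least $\lfloor\frac{r-2}{2r_0}\rfloor$ interior-disjoint monochromatic polygons, none of them empty. This proves Theorem~\ref{thm:two}. \hfill$\Box$

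\medskip
Both propositions use the following configuration. A \emph{needle} along a line $L$ is obtained from five points $z_1,\dots,z_5$, in this order on $L$, by moving $z_2$ and $z_4$ slightly to opposite sides of $L$, and then moving $z_3$ off $L$ by a much smaller amount.

\subsection{Proof of Proposition \ref{prop:reduce}}

Let $d$ be a direction not spanned by $S$. Form $S^d$ by replacing each $p\in S$ with a tiny needle along the line through $p$ in direction $d$, where $d$ points from $z_5$ to $z_1$. Give $z_1,z_3,z_5$ the color of $p$, and give $z_2,z_4$ the other color. Take the needles so thin and so small that triples from three different needles are oriented as in $S$, and the following hold.
\begin{enumerate}[label=(N\arabic*)]
\item A triangle $z_iz_jq$, with $q$ in another needle, contains every $z_k$ with $i<k<j$ that lies on the same side of $z_iz_j$ as $q$.
\item If the corner at $p$ of a triangle of $S$ contains the direction $d$ (respectively, $-d$), then every corresponding triangle of $S^d$ has $z_1$ (respectively, $z_5$) as a vertex or as an interior point.
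\end{enumerate}

Let $Q'$ be a large empty $r$-gon in $S^d$ whose vertices are red, with at most two exceptions. Triangulate it, and call a segment \emph{short} if its ends lie in one needle. Delete the $O(1)$ triangles that have a short side in a needle containing a blue vertex, and keep a largest component of the remaining dual tree. This leaves a polygon with $\Omega(r)$ vertices in which every short side of a triangle has red ends.

Consider a triangle with exactly one short side. By (N1), this side is not $z_1z_5$. If it is $z_1z_3$, $z_3z_5$, or $z_2z_4$, then the triangle lies on a prescribed side of it, and the sides prescribed for $z_1z_3$ and $z_3z_5$ are opposite. The triangle $z_1z_3z_5$ lies on the same side of these two segments. So whenever it occurs it is a leaf of the dual tree, and we delete it. Now every short side is a boundary edge, and no path of short edges joins $z_1$ to $z_5$.

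Shrink the needles to points. The triangles with a short side collapse. The others become interior-disjoint empty triangles of $S$, glued along edges into an abstract triangulated polygon $Q$. The number $N$ of its vertices is $\Omega(r)$, since a needle has only five points.

Each of the $N-2$ triangles has exactly one corner containing $d$ or $-d$. At a single vertex of $Q$, two corners cannot contain the same direction, and by (N2) they cannot contain $d$ and $-d$, respectively. Thus all but two vertices carry exactly one such corner. At each of them, the two boundary edges lie on opposite sides of the line in direction $d$. So the boundary consists of two monotone chains. Every line parallel to $d$ therefore has at most one arc as its preimage in $Q$, and this arc is mapped injectively. Hence $Q$ is an empty simple polygon that meets every such line in a connected set. By (N2), each vertex other than its two extremes is red, unless its needle contains a blue vertex of $Q'$.

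Finally, let $S_1=S^d$ with $d$ horizontal, and let $S'=S_1^{d'}$ with $d'$ vertical. A large empty red polygon in $S'$ gives an empty $x$-monotone polygon in $S_1$ that is red except possibly at its leftmost and rightmost vertices. This gives an empty $y$-monotone polygon in $S$. It is still $x$-monotone, because cutting along diagonals and contracting short boundary edges preserve this property. Only its special vertices can be blue. \hfill$\Box$

\subsection{Proof of Proposition \ref{prop:base}}

\subsubsection{Units and Modules}

The \emph{drift} of a segment with upper end $p$ and lower end $q$ is
$$t=\frac{x_q-x_p}{y_p-y_q}.$$
Thus the function $\ell_t(x,y)=x+ty$ is constant on lines of drift $t$. For an interval $J$, we write $t<J$ if $t$ is smaller than every element of $J$, and similarly $t>J$.

\begin{definition}
Let $\tau>4\sigma>0$ and $\varepsilon\in\{+1,-1\}$. Put
$$(\tau_1,\tau_2,\tau_3,\tau_4)=\varepsilon\,(\sigma,-\sigma,\tau,-\tau),$$
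and let $J_j$ be the open interval between $\tau_j/2$ and $2\tau_j$. A \emph{$0$-cluster} is a colored point. For $1\leq j\leq4$, a \emph{$j$-cluster} is a union of five $(j-1)$-clusters, its \emph{children}, numbered from top to bottom, such that:
\begin{enumerate}[label=(U\arabic*)]
\item The children have disjoint $x$-ranges and disjoint $y$-ranges, and every segment joining two of them has drift in $J_j$.
\item The second child lies above every line joining the first child to the third or fifth. The fourth child lies below every line joining the fifth child to the first or third. The extrema of $\ell_{\tau_j}$ on the cluster are attained only in the second and fourth children.
\item The children alternate in color, where the \emph{color} of a cluster is that of its top point.
\end{enumerate}
A $4$-cluster is a \emph{unit} of \emph{type} $\varepsilon$. It has $m=625$ points.
\end{definition}

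The points of a cluster alternate in color from top to bottom, and also from left to right. By induction, if $t\notin J_1\cup\dots\cup J_j$, then the minimizer and the maximizer of $\ell_t$ on a $j$-cluster are unique and have the color of the cluster.

\begin{definition}\label{def:module}
A \emph{module} of order $0$ is a colored point. A module $M$ of order $k\geq1$ and type $\varepsilon$ consists of $m^{k-1}$ units of type $\varepsilon$ with a common $\sigma$. They have disjoint $x$-ranges and alternate in color from left to right.

The units are partitioned into \emph{walls} with disjoint $y$-ranges. The units of a wall $W$ share a value $\tau=\tau_W$ and alternate in color. At most $m^2$ consecutive walls are \emph{middle} walls; those above them are \emph{upper}, and those below are \emph{lower}. Upper and lower walls have positive integer \emph{ranks}, nondecreasing away from the middle, with at most $2m^2$ walls of each rank.

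For $1\leq i\leq m$, the $i$th highest points of the units of a wall form a \emph{row}. The rows have disjoint $y$-ranges, and each is a single point or a module of smaller order and type $-\varepsilon$. The \emph{band} of a $j$-cluster $C$, where $j\geq1$, is the union of the rows that meet $C$. The \emph{box} of $C$ is the product of the $x$-range of $C$ and the $y$-range of its band.

A segment of drift $t$ is \emph{steep for $M$} if $|t|<\sigma/2$ and $|t|$ times the height of $M$ is smaller than every difference of two $x$-coordinates in $M$. We require the following conditions, together with their upside-down versions for lower walls.
\begin{enumerate}[label=(M\arabic*)]
\item Between any two units of one wall, in the left-to-right order, lie a unit of a higher wall and a unit of a lower wall. Between any two upper units of rank greater than $h\geq1$ lies an upper unit of rank $h$.
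\item Segments joining different units have $|t|>2\sigma$, and those joining two units of a wall $W$ have $|t|>2\tau_W$. If $W$ is upper, then segments from $W$ to higher walls have $|t|>2\tau_W$, and segments from $W$ to lower walls have $|t|<\tau_W/2$.
\item If $W$ is upper and a segment spanned by $M$ ends below $W$, then its part above the lowest point of $W$ has horizontal length smaller than every gap between units.
\item If a segment spanned by $M$ meets the box of $C$, then it has an end in $C$ or both ends in the band of $C$.
\item Suppose a segment joins the top row of a band in an upper wall to another row of this band. Let $C$ be a cluster with this band, in a unit strictly between the units of its ends. Then an odd number of points of $C$, but not all, lie above the segment.
\item A segment that joins two different rows, or has $|t|\leq\sigma/2$, is steep for every row with more than one point.
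\end{enumerate}
\end{definition}

Modules remain modules under vertical scaling, small perturbations, and exchange of the colors. Reflection in either axis gives a module of the opposite type, so rotation by $\pi$ preserves the type.

\begin{lemma}\label{lem:exist}
There are modules of every order in general position.
\end{lemma}

\begin{proof}
We construct disjoint open intervals $I_k(0)<\dots<I_k(m^k-1)$, with $I_k(i)\subset I_{k-1}(\lfloor i/m\rfloor)$, such that any choice of one number from each is the set of $x$-coordinates of a module of order $k$ and type $(-1)^k$. The case $k=0$ is trivial. Since small perturbations are allowed, it suffices to find one module of order $k$ whose $i$th unit lies over $I_{k-1}(i)$.

For $k=1$ there is one unit, and it forms a middle wall. For $k\geq2$, the units $0$ and $m^{k-1}-1$ form the highest and the lowest wall, both of rank $k$. Put $n=m^2$. For any other $i$, let $n^h$ be the largest power of $n$ that divides $i$ or $i+1$. The wall of unit $i$ is its residue class modulo $n^{h+1}$. This wall is middle if $h=0$. Otherwise it has rank $h$, and it is upper if $n\mid i$ and lower if $n\mid i+1$. Between two members of the class lie integers congruent to $0$ and to $-1$ modulo $n^{h+1}$. Between two multiples of $n^{h+1}$ lies an integer congruent to $n^h$. This gives (M1). The colors in a wall alternate because $n$ is odd.

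First represent unit $i$ by one point over $I_{k-1}(i)$, with each wall on its own horizontal line. Let the gaps between consecutive lines decrease sufficiently fast away from the middle. Choose them generically, so that only points of one wall can be collinear. Then (M3) holds, and all segments from an upper wall to higher walls have much larger $|t|$ than all segments from it to lower walls. So we can choose the $\tau_W$, and then a small $\sigma$, as in (M2). For middle walls we take $\tau_W$ very large.

Next, for $j=4,3,2,1$ in turn, replace every point by a needle along a line of drift $\tau_j$, with its second point above the line and its fourth below. Use translates of one needle throughout each wall, and make each stage negligibly small compared with all distances in the preceding ones. This gives (U1) and (U2). With generic spacing along the needles, three points are collinear after a stage only if they lie on a horizontal line. Since the later stages are negligible, (M4) follows.

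In upper walls, let the gap between $z_1$ and $z_2$ take up almost the whole needle, and in lower walls do the same with $z_4$ and $z_5$. For a segment as in (M5), let $i$ be least such that its ends lie in a common band of $i$-clusters. At an intermediate unit, it has made a fraction of its descent that is bounded away from $0$ and $1$ in terms of the initial points alone. It therefore runs between the first two children of the top $i$-cluster of $C$, with exactly $5^{i-1}$ points above it. This gives (M5).

Each row now lies on a horizontal line. If it has more than one point, then it has exactly one point over each interval $I_{k'}(\cdot)$, where $k'=k-3-2h$. By induction there is a module of type $(-1)^{k'}=-(-1)^k$ with the same $x$-coordinates and colors. Replace the row by this module, compressed vertically so much that (M6) holds and the other conditions persist. A final perturbation gives general position.
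\end{proof}

\subsubsection{Chains Near a Cluster}

Fix a module $S$ in general position; its coordinates are distinct by definition. Fix an empty orthoconvex polygon $Q$ in $S$ whose nonspecial vertices are red. From now on, \emph{vertex} and \emph{edge} refer to $Q$. We must show that there are $O(1)$ vertices.

The boundary of $Q$ consists of a \emph{left chain} and a \emph{right chain}, both traversed from the top vertex to the bottom vertex. Between consecutive special vertices, a chain is either \emph{rightward} (all drifts positive) or \emph{leftward} (all drifts negative).

The \emph{submodules} are $S$, its rows, their rows, and so on. A submodule $M$ contains all points of $S$ in its $y$-range. An edge that meets this range but is not spanned by $M$ is called \emph{outer}. By (M6), outer edges are steep for $M$. A submodule or wall is \emph{clean} if its $y$-range lies in that of $Q$ and contains no special vertex. A cluster is clean if the same holds for its box.

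Since $Q$ is empty, every point of a clean cluster lies on or left of the left chain, or on or right of the right chain. The cluster is \emph{split} if both cases occur, and then both chains meet its box. A chain \emph{passes} a cluster $C$ if it crosses the box of $C$ along an edge whose ends lie in the band of $C$, in units on either side of $C$. By (M4) and steepness, \emph{a chain with a vertex in $M$ that meets the box of a cluster $C$ of $M$ either has a vertex in $C$ or passes $C$.} A monotone piece of a chain cannot pass $C$ and also have a vertex in the unit of $C$.

The vertices of a chain in a clean cluster are consecutive. By monotonicity, extending the entering and leaving edges to rays does not change the side of the chain on which any point of the cluster lies. We use this without further mention.

\begin{lemma}\label{lem:turn}
Suppose a chain enters a clean, unsplit $j$-cluster $C$ with drift $t$ and leaves it with drift $t'$.
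\begin{enumerate}[label=$(\arabic*)$]
\item For the right chain, $t<J_j<t'$ is impossible. For the left chain, $t>J_j>t'$ is impossible.
\item If $t$ and $t'$ lie on the same side of $J_i$ for every $i\leq j$, then $C$ is red.
\end{enumerate}
\end{lemma}

\begin{proof}
By symmetry, consider the right chain. All of $C$ lies on or to the right of it. If $t\leq s\leq t'$, then $\ell_s$ is nonincreasing along the entering ray and nondecreasing along the leaving ray. So its minimum over $C$ is attained at a vertex.

In (1), taking $s$ to be an endpoint of $J_j$ gives a vertex with the color of $C$. Taking $s=\tau_j$ gives a vertex with the color of the second or fourth child. These colors differ, a contradiction. In (2), we may replace the leaving ray by one of drift $t$ without changing the side of any point of $C$, and then take $s=t$.
\end{proof}

\begin{lemma}\label{lem:needle}
Suppose both chains have vertices in a clean $j$-cluster $C$, and enter and leave it with drifts outside $J_j$. Then some child contains vertices of both chains, or some blue child contains a vertex.
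\end{lemma}

\begin{proof}
Suppose not. Choose children $U$ above $V$ that are visited by different chains, with no visited child between them. Both are red, so some point $z$ lies in an intermediate child. Let $u$ be the last vertex in $U$ and $v$ the first vertex in $V$.

Suppose the edge after $u$ leaves $C$ and the edge before $v$ enters $C$. By (U1), $z$ is on the same side of the chain of $u$ as $v$, and on the same side of the chain of $v$ as $u$. So $z$ is inside $Q$.

Otherwise one chain has an edge from the first child to the fifth, and the other chain visits only the third. By (U2), the second or fourth child contains a point $z$ on the inner side of this edge. As before, $z$ is on the same side of the other chain as an end of this edge. Again $z$ is inside $Q$.
\end{proof}

\begin{lemma}\label{lem:both}
Let $C$ be a clean $j$-cluster whose entering and leaving edges have drifts outside $J_j$. Suppose that, for each chain and each $i<j$, the edges of that chain with an end in $C$, other than those within an $i$-cluster, all have drifts on one side of $J_i$. Then at most one chain has vertices in $C$.
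\end{lemma}

\begin{proof}
Suppose both do. By induction on $j$, no child contains vertices of both. Neither chain passes a child, so every visited child is unsplit, and it is red by Lemma~\ref{lem:turn}(2). (For $j=1$ it is simply a red vertex.) This contradicts Lemma~\ref{lem:needle}.
\end{proof}

Note that an edge entering or leaving a $j$-cluster with $j\leq2$ always has drift outside $J_j$.

\subsubsection{Crossing a Module}

\begin{observation}\label{obs:pass}
Suppose both chains enter a submodule $M$ from above, and the first vertex of one chain in $M$ lies in the unit $G$. Then the other chain passes no cluster of $G$ before reaching a special vertex in $M$.
\end{observation}

\begin{proof}
Say the first chain is the right one. Above the wall of $G$, it is an outer edge ending in $G$. If the left chain passed a cluster of $G$ leftward, it would lie to the right of this edge. If it passed rightward, it would come from an earlier unit of the same wall. A higher unit between that unit and $G$, given by (M1), would then be inside $Q$.
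\end{proof}

\begin{lemma}\label{lem:cross}
At most one chain has vertices in a clean submodule $M$.
\end{lemma}

\begin{proof}
Suppose both do. By reflection, assume $M$ has type $+1$.

Suppose the right chain is rightward, and let $A$ be the $1$-cluster of its first vertex in $M$. By Lemma~\ref{lem:both} and Observation~\ref{obs:pass}, $A$ is unsplit. The chain enters $A$ with drift less than $J_1$. If it had a vertex in $M\setminus A$, it would leave $A$ with drift greater than $J_1$, contrary to Lemma~\ref{lem:turn}(1). Rotating by $\pi$ handles the left chain. Thus a rightward chain has all its vertices in $M$ in one $1$-cluster.

It follows that every edge with an end in $M$, other than those within a $1$-cluster, has drift less than $J_1$. By Lemma~\ref{lem:both}, no $2$-cluster contains vertices of both chains. If the left chain is leftward, the $2$-cluster of its first vertex is therefore unsplit, and Lemma~\ref{lem:turn}(1) shows that it contains all vertices of this chain in $M$. Rotation again handles the right chain.

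So each chain visits a single $2$-cluster, and enters and leaves it along outer edges. These two clusters are distinct and unsplit, so both are red by Lemma~\ref{lem:turn}(2). The $2$-clusters of $M$ alternate in color from left to right. Hence a third one lies between them, inside $Q$.
\end{proof}

\begin{lemma}\label{lem:walls}
In every submodule $M$, only $O(1)$ walls contain vertices.
\end{lemma}

\begin{proof}
By symmetry, it suffices to consider the group of clean upper walls between two special vertices that are consecutive in height. On this group each chain is rightward or leftward. By reflection, it suffices to bound the number of walls visited by a rightward chain.

\medskip\noindent\emph{A rightward left chain visits at most four walls of the group.}
Discard the first and last walls it visits. Within the $y$-range of $M$, the outer edges of the right chain meet the $x$-ranges of at most two units; discard their walls too. Suppose a visited wall $W$ remains.

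Let $j\in\{3,4\}$ satisfy $\tau_j=\tau_W$, and let $C$ be the $j$-cluster of the last vertex of the left chain in $W$. By (M2), the chain enters $C$ with drift greater than $J_j$ and leaves with drift less than $J_j$. So $C$ is split, by Lemma~\ref{lem:turn}(1), and the right chain meets its box. The right chain is also rightward, since otherwise it would lie to the left of the next vertex of the left chain.

Let $C'$ be the leftmost split $j$-cluster in the band of $C$. All edges with an end in $C'$ are spanned by $M$ and have positive drift, so Lemma~\ref{lem:both} applies to $C'$. Hence some chain passes $C'$, along an edge $f$ that starts at a vertex $u$ of an earlier, unsplit $j$-cluster $C''$ of this band.

\begin{itemize}
\item Suppose the right chain passes $C'$. The drift of $f$ exceeds that of every segment in $C''$, and $C''$ lies on or right of this chain. So $u$ is the bottom point of $C''$, and $f$ lies in the bottom row $X$ of the band. Above $X$, both chains are to the left of $u$. As $C'$ is split, its bottom point lies on or left of the left chain. This chain therefore cannot cross $X$ along a single edge that is steep for $X$. So both chains have vertices in $X$, contrary to Lemma~\ref{lem:cross}.

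\item Otherwise $f$ belongs to the left chain, and the right chain has a vertex in $C'$. The left chain enters $C''$ with drift greater than $J_j$, and $C''$ lies on or left of it, so it enters at the top point. If its next edge stayed in $C''$, that edge would join the first child of some cluster to another child. For the same reason, it would end at the top point of that child, which must be the third or fifth because it is red. But then the second child would lie to the right of the left chain, by (U2). Hence $u$ is the top point of $C''$, and $C''$ is red.

If $f$ lay in the top row of the band, the vertex of the right chain in $C'$ would lie in this row too, contrary to Lemma~\ref{lem:cross}. So, by (M5), every $j$-cluster that $f$ passes is split. Thus $C'$ immediately follows $C''$ in the band, and $C'$ is blue. By (M3), the right chain cannot go from $C'$ to a lower wall without crossing $f$. It therefore leaves $C'$ with drift greater than $J_j$, and all points of $C'$ below its last vertex there lie to its left. Since $Q$ is empty, that vertex is the lowest point of $C'$ above $f$. By (M5) this point is blue, a contradiction.
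\end{itemize}

\noindent\emph{A rightward right chain visits $O(1)$ walls of the group.}
Suppose it has vertices $v_1,v_2,v_3$ in walls of ranks $h_1>h_2>h_3+1$. By (M1), an upper unit $H$ of rank $h_2-1$ lies between the units of $v_1$ and $v_2$. It is to the left of the right chain, hence on or left of the left chain. So the left chain moves right by more than a gap between units while descending from the height of $v_1$ to that of $H$. It is therefore rightward, and by (M3) and steepness of outer edges it has a vertex between the heights of $v_1$ and $v_3$.

If the right chain visited walls of $20$ different ranks, the left chain would thus visit five walls. This is impossible, and there are $O(1)$ walls of each rank.
\end{proof}

\begin{lemma}\label{lem:clean}
A clean submodule contains $O(1)$ vertices.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:cross}, one chain crosses it along a single outer edge. The other chain is monotone there. If it visited two units of one wall, then one of the two intermediate units given by (M1) would be inside $Q$. So each wall contains at most $m$ vertices, and Lemma~\ref{lem:walls} applies.
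\end{proof}

\subsubsection{Modules Containing Special Vertices}

In the next two lemmas, $M$ is a submodule of type $+1$, and $X$ is a row of $M$ that contains at least two vertices, including all special vertices in $M$. Let $W$ be the wall containing $X$.

\begin{lemma}\label{lem:twosided}
Suppose the top vertex lies above $M$ and both chains have vertices in $X$. Let $a$ and $b$ be the first vertices in $X$ of the left and right chains, respectively. Then either $b$ is special, or $a$ is special and is not the first vertex of the left chain in $M$.
\end{lemma}

\begin{proof}
Suppose neither holds. The edges entering $X$ are steep for $X$, so $a$ is to the left of $b$. In this proof we keep only the parts of the chains from their entry into $M$ down to $a$ and $b$, and prolong them vertically to the bottom of $X$. These parts are monotone and disjoint, and no point above $X$ lies between them. Clusters above $X$ are clean. Lemma~\ref{lem:needle} also holds for a cluster that meets $X$, provided the vertices in it are red, because the point $z$ in its proof lies above $X$.

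Let $A$ be the $2$-cluster of the first vertex of the left chain in $M$, and $B$ the $1$-cluster of the first vertex of the right chain in $M$. Say that the left chain \emph{spreads} if it is leftward and $a\notin A$, and that the right chain \emph{spreads} if it is rightward and $b\notin B$.

\medskip\noindent\emph{Claim 1. If the right chain spreads, then the left chain misses the box of $B$, and $B$ meets $X$.}

By Observation~\ref{obs:pass}, the left chain does not pass $B$. Suppose it has a vertex in $B$. By Lemma~\ref{lem:needle}, some vertex in $B$ is blue, so $a\in B$ and $a$ is special. Then $a$ is the first vertex of the left chain in $M$. But $a$ is lower than the first vertex of the right chain, and hence to its right, since $\tau_1>0$. This is impossible. So the left chain misses the box. If $B$ lay above $X$, it would be clean and unsplit, contrary to Lemma~\ref{lem:turn}(1).

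\medskip\noindent\emph{Claim 2. If the left chain spreads, then the right chain misses the box of $A$, and $A$ meets $X$.}

Here $a$ is not the first vertex of its chain in $M$, so all vertices under consideration are red. Suppose the right chain has a vertex in $A$. By Lemma~\ref{lem:needle}, no child of $A$ is visited by both chains. We show that every visited child is red, contrary to the same lemma.

The right chain enters $A$ with drift less than $J_1$. Otherwise it would be rightward, with its first vertex in $M$ to the left of $A$. It therefore enters every child that it visits with drift less than $J_1$. The left chain misses the box of such a child, so the entry is at the top point, and the child is red.

Suppose the left chain visited a child that meets $X$. Then the right chain would leave $A$ from a higher child and run to the right of this one. Its leaving edge would be spanned by $M$ and have drift greater than $J_2$, hence positive. So the right chain would spread, with $B$ above $X$, contrary to Claim~1. Thus the children visited by the left chain are clean and unsplit, and they are red by Lemma~\ref{lem:turn}(2).

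So the right chain has no vertex in $A$. Observation~\ref{obs:pass} and Lemma~\ref{lem:turn}(1) now give Claim~2, as in Claim~1.

\medskip
At least one chain spreads, since otherwise a higher unit between $a$ and $b$ would be inside $Q$. If the right chain spreads, then by Claim~1 the cluster $B$ lies in $W$ and $a$ lies in an earlier unit. A higher unit between $a$ and $B$ then forces the left chain to spread. The converse follows in the same way from Claim~2. So both chains spread, and both $A$ and $B$ meet $X$. They lie in the same unit, since otherwise a higher unit between them would be inside $Q$. This unit has only one point in $X$, so $B\subset A$. This contradicts Claim~2.
\end{proof}

\begin{lemma}\label{lem:onesided}
If $X$ contains the rightmost vertex $b$, then the left chain has a vertex in $M$.
\end{lemma}

\begin{proof}
Suppose the left chain crosses $M$ along a single outer edge $e$. Let $v^+$ and $v^-$ be the first and last vertices of the right chain in $M$. Between $b$ and another vertex in $X$ lie a higher and a lower unit, both to the right of $e$. Hence $v^+$ and $v^-$ lie in units to the left of the unit of $b$. Let $B$ be the $1$-cluster of $v^+$ and $A$ the $2$-cluster of $v^-$.

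We first show the following.
\begin{quote}
$(*)$ Neither $A$ nor $B$ contains two points to the right of $e$ that are consecutive in height within the cluster, with one above $b$ and the other below $b$.
\end{quote}
Suppose $q$ and $q'$ are such points, with $q$ above $b$. Their unit lies in $W$. No earlier unit of $W$ contains a vertex, since otherwise (M1) gives a unit between $e$ and the outer edge at $v^+$ or $v^-$. The point $q$ lies on or right of the right chain. So, on its way to $b$, this chain has an edge $f$ that meets the vertical segment from $q$ down to the height of $b$ and ends to the right of $q$. The lower end of $f$ lies in a later unit of $W$. By (M4), its upper end lies in the cluster of $q$. By (M2), an edge starting at a higher point of this cluster would run above $q$. Hence $q$ is a vertex, and so is $q'$ by symmetry. They have different colors and neither is special. This proves $(*)$.

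If $B$ lay entirely to the right of $e$, then by $(*)$ it would lie above $b$. The right chain is rightward there, enters $B$ with drift less than $J_1$, and leaves with drift greater than $J_1$. The proof of Lemma~\ref{lem:turn}(1) uses only the heights of $B$, so it excludes this. Similarly, if $A$ lay entirely to the right of $e$, it would lie below $b$, and the chain would enter with drift less than $J_2$ and leave with drift greater than $J_2$. This is excluded too.

So $e$ meets the $x$-ranges of both clusters, and steepness gives $B\subset A$. Since $\tau_2<0$, the children of $A$ below $B$ lie to the left of $e$. Hence $v^-\in B$. Since $\tau_1>0$, all points of $B$ from $v^+$ down to $v^-$ lie to the right of $e$. This contradicts $(*)$.
\end{proof}

\subsubsection{Completing the Proof of Proposition \ref{prop:base}}

Let $M_0$ be the smallest submodule containing all vertices. Call a submodule of $M_0$ \emph{active} if it contains at least two vertices, one of them special. A row that contains a vertex and is not active is either clean or contains just one vertex. By Lemmas~\ref{lem:walls} and~\ref{lem:clean}, an active submodule therefore has $O(1)$ vertices outside its active rows. There are at most four special vertices. So it remains to bound the length of a sequence $M_0\supset M_1\supset\cdots$ of active submodules, each a row of the previous one.

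Define the \emph{state} of $M_i$ to record its special vertices, which chains have vertices in it, and which of their first and last vertices in it are special. The first two items can only shrink as $i$ grows. While they stay fixed, a first or last vertex that is special remains first or last. Hence the state changes $O(1)$ times.

Suppose $M_i,M_{i+1},M_{i+2}$ have the same state, where $i\geq1$. The types alternate. So, after any reflection, we can take $(M,X)$ to be $(M_i,M_{i+1})$ or $(M_{i+1},M_{i+2})$ with $M$ of type $+1$.
\begin{itemize}
\item Suppose only one chain has vertices in these modules. By symmetry it is the right chain. The special vertex is then the rightmost one, contrary to Lemma~\ref{lem:onesided}.
\item Suppose both chains do. Since $i\geq1$, the top and bottom vertices are not both in $M_i$, and by symmetry the top vertex lies above it. If the first vertices of both chains in $M$ are special, they lie in $X$, and a higher unit between them is inside $Q$. Otherwise we may reflect so that the first vertex of the right chain is not special. As $M$ and $X$ have the same state, this contradicts Lemma~\ref{lem:twosided}.
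\end{itemize}
So the sequence has length $O(1)$, and $Q$ has $O(1)$ vertices. Together with Lemma~\ref{lem:exist}, this proves Proposition~\ref{prop:base}. \hfill$\Box$

\section{Proof of Theorem \ref{thm:many}}\label{sec:many}

Write $CH(S)$ for the convex hull of $S$. We use the following consequence of the spiral polygonization of Iwerks and Mitchell \cite{IM}.

\begin{lemma}[{\cite[Lemma 2.1]{BDIMS}}]\label{lem:spiral}
Let $r\geq3$. A set of $N\geq3$ points in general position with $h$ convex hull vertices spans at least $\lfloor\frac{N-2}{r-2}\rfloor+\lfloor\frac{N-h}{r-2}\rfloor$ empty $r$-gons with pairwise disjoint interiors.
\end{lemma}

The new ingredient is the next proposition. It is related to Valtr's theorem that a large set has large holes if all its triangles contain boundedly many points \cite{Valtr02}. The proof finds an open cup, in the sense of \cite{Valtr07}, in a local limit of the kind introduced by Benjamini and Schramm \cite{BS}.

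\begin{proposition}\label{prop:hull}
For all $k$ and $K$ there is an $h_0$ such that every set in general position with $h\geq h_0$ convex hull vertices and at most $Kh$ points has a $k$-hole.
\end{proposition}

Assume the proposition, and put $s=\lfloor\frac{(r-2)(c-1)}{2}\rfloor$. Suppose there are arbitrarily large $c$-colored sets $S$ in which every monochromatic $r$-gon has at least $s+1$ interior points. Such a set has no $(c(r-1)+1)$-hole, since $r$ vertices of that hole would share a color.

Let $S_1$ be a largest color class, with $N$ points and $h$ hull vertices. Proposition~\ref{prop:hull}, applied to $S\cap CH(S_1)$, shows that $h=o(N)$. Apply Lemma~\ref{lem:spiral} to $S_1$. Each resulting $r$-gon contains at least $s+1$ points of other colors, and $2(s+1)\geq(r-2)(c-1)+1$. Hence
$$(c-1)N\geq|S\setminus S_1|\geq(s+1)\,\frac{(2-o(1))N}{r-2}\geq\left(c-1+\frac{1}{r-2}-o(1)\right)N,$$
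a contradiction. For odd $c$, the matching lower bound is the one in \eqref{eq:oldc}. \hfill$\Box$

\subsection{Proof of Proposition \ref{prop:hull}}

Suppose there are counterexamples with $h\to\infty$. In each of them, choose a hull vertex $v_0$ uniformly at random, and label the hull vertices $v_i$ counterclockwise, with indices modulo $h$. For fixed integers $a<b$, let $S[a,b]$ consist of the points in $CH(v_a,\dots,v_b)$. Two arcs of the hull with no common vertex have disjoint convex hulls. So each point lies in $S[a,b]$ for at most $2(b-a)+1$ choices of $v_0$, and
\begin{equation}\label{eq:mean}
\mathbb E\,|S[a,b]|\leq K\bigl(2(b-a)+1\bigr).
\end{equation}

For each $D$, the order type of $S[-D,D]$, with its hull vertices labeled, therefore has a tight distribution. Pass to a subsequence along which all these distributions converge. The limits are consistent, so they define a random countable set $\bigcup_D S[-D,D]$ with orientations of triples and distinguished points $v_i$, $i\in\mathbb Z$. Its law is invariant under shifting the labels, and \eqref{eq:mean} still holds by Fatou's lemma. Almost surely, each $S[a,b]$ has the order type of a finite planar set without a $k$-hole.

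A line crosses the boundary of a convex polygon at most twice. So, for distinct points $p$ and $q$, the orientation of $(p,q,v_L)$ is constant for large $L$. Write $p\prec q$ if it is eventually counterclockwise. On $S[a,b]$, this is the radial order around $v_L$ for large $L$. Thus $\prec$ is a linear order, and $v_a\preceq p\preceq v_b$ for all $p\in S[a,b]$.

We claim that its intervals are almost surely finite. Let $N_i$ count the points $p$ with $v_i\preceq p\prec v_{i+1}$, and let $N_i^D$ count those among them that lie in $S[i-D,i+D]$. By shift invariance and \eqref{eq:mean},
$$T\,\mathbb E N_0^D=\sum_{i=1}^T\mathbb E N_i^D\leq\mathbb E\,|S[1-D,T+D]|\leq K(2T+4D).$$
Letting $T\to\infty$ and then $D\to\infty$ gives $\mathbb EN_0\leq2K$. This proves the claim.

Fix an outcome with these properties, and choose consecutive points $p_1\prec p_2$. Given $p_{i-1}\prec p_i$, let $p_{i+1}$ be the first point after $p_i$ for which $(p_{i-1},p_i,p_{i+1})$ is counterclockwise. Such points exist, since $v_L$ is one for large $L$, and there is a first because intervals are finite.

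Choose $S[a,b]$ containing $p_1,\dots,p_k$, and then a large $L$. Send $v_L$ to vertical infinity by a projective transformation, so that $\prec$ becomes the left-to-right order on $S[a,b]$. The points $p_1,\dots,p_k$ lie on the graph of a convex function. For $i\geq2$, every point strictly between $p_i$ and $p_{i+1}$ lies below the line $p_{i-1}p_i$, and hence below the segment $p_ip_{i+1}$. So $p_1,\dots,p_k$ form a $k$-hole of $S[a,b]$, a contradiction. \hfill$\Box$

\section{Conclusions}

We have determined $\lambda_r^\star(c)$ exactly for odd $c$, and its order of growth in $r$ for $c=2$. The exact values for even $c$ are not determined in general. Our constant $r_0$ is very large, and we have made no attempt to reduce it. By \cite{AHHHV}, the least $r$ with $\lambda_r^\star(2)>0$ is at least $5$, and the pentagon problem \cite[Question 5.1]{BDIMS} remains open. The construction also relies on a feature of two colors: an alternating word of odd length is unchanged by reversal. This leads to the following question.

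\begin{question}
Let $c\geq4$ be even. Is $\lambda_r^\star(c)>\frac{(r-2)(c-2)}{2}$ for all sufficiently large $r$?
\end{question}

\end{document}
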